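# Existence of the anomalous Hall crystal in unrestricted Hartree–Fock theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study interacting electrons in the infinite Chern band model of Tan and Devakul, in Hartree–Fock theory and in the thermodynamic limit, with no periodicity assumption. For contact or screened Coulomb repulsion and each integer $C\ge1$, we find an interval of chemical potentials in which, at strong coupling, every ground state has a spectral gap, breaks continuous translation symmetry in every direction, and has Chern number $C$. For contact repulsion these intervals cover all positive chemical potentials outside a discrete set. The conclusions persist in any weak external potential. We also treat periodic minimizers, including the unscreened Coulomb interaction, and compute the leading correction to the energy.

## 1. Introduction

### 1.1 The problem and previous results

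An *anomalous Hall crystal* is a state of electrons at zero magnetic field that breaks continuous translation symmetry and thereby becomes an insulator with nonzero Chern number. It was proposed for rhombohedral graphene [1, 2], following the Hall crystals of [3]. Experimental evidence has recently been reported [4].

Tan and Devakul [5] introduced a parent band of constant Berry curvature to explain this phase. When the Berry flux through the Brillouin zone is $2\pi C$, they predicted that:

1. a periodic potential creates a band of Chern number $-C$;
2. strong repulsion creates an anomalous Hall crystal of Chern number $+C$.

Guo and Zworski [6] proved the first prediction and analysed the band inversions between these phases. Guo [7] treated the inversion points semiclassically. Both papers concern non-interacting electrons.

The second prediction is the main claim of [5]. There the exchange energy is mapped to that of an ordinary electron gas, and a periodic trial state is found that optimizes both the direct and exchange energies in the strong-coupling limit. Further variational and numerical work [8–11] supports the *rounding rule*: the Chern number is the integer nearest to the flux divided by $2\pi$. These studies impose a lattice.

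On the rigorous side, the Fermi sea is known not to minimize the Hartree–Fock energy of the Coulomb gas [12, 13], but those results do not identify the minimizers. Minimizers have been identified for the flat bands of twisted bilayer graphene [14–16], where the lattice and the Chern bands already belong to the one-body Hamiltonian. I know of no earlier proof that the Hartree–Fock ground states of a translation-invariant system at zero magnetic field are Chern insulators.

### 1.2 The model

Throughout, $dz$, $dq$, $dp$, etc. denote **Lebesgue measure on $\mathbb R^2$ divided by $2\pi$**. We write $p=-i\nabla$, $a^\perp=(-a_2,a_1)$, $\langle z\rangle=1+|z|$ and $Q_R=[-R,R]^2$. The Hilbert–Schmidt norm is $\|\cdot\|_2$.

Choose the unit of length so that the Berry curvature is $1$. The parent band is the range of the isometry $\iota$ from $\mathcal H=L^2(\mathbb R^2)$ to $L^2(\mathbb R^2;\ell^2(\mathbb N_0))$ given by
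$$\widehat{\iota\psi}(p)=\hat\psi(p)s_p,\qquad (s_p)_n=e^{-|p|^2/4}\frac{(p_1-ip_2)^n}{\sqrt{2^nn!}}.$$
A potential $f$ acts in the band as $T(f)=\iota^*f\iota$. Computing $\langle s_{p+q}|s_p\rangle$ gives
$$T(e^{iq\cdot x})=e^{-|q|^2/4}U_q,\qquad U_q=e^{iq\cdot X},\qquad X=x+\tfrac12p^\perp .$$
Thus $p^2+T(f)$ is the effective Hamiltonian of [6] in the symmetric gauge.

We assume the following about the pair interaction $V$.

**(H)** $\hat V=4\pi\phi^2$, where $\phi$ is smooth, radial and positive, $\phi(0)=1$, and $\phi$, $1/\phi$ and all their derivatives are polynomially bounded.

The condition $\phi(0)=1$ fixes the unit of energy. Examples are contact repulsion, $\phi=1$, and the gate-screened Coulomb interaction, $\phi^2=\tanh(\lambda|q|)/(\lambda|q|)$, for any gate distance $\lambda$. Put
$$u(q)=\frac{\hat V(q)}{4\pi}e^{-|q|^2/2},\qquad \kappa=\int u\,dq,\qquad S=\frac12\int|q|^2u\,dq,\qquad \mu_C=2C-\kappa .$$
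For contact repulsion, $\kappa=S=1$.

For $0\le\gamma\le1$ with $\operatorname{Tr}(1+p^2)\gamma<\infty$, the Hartree–Fock energy is
$$\mathcal E_\mu(\gamma)=\operatorname{Tr}\big(\varepsilon p^2-T(\mu)\big)\gamma+\int u(q)\Big(|\operatorname{Tr}U_q\gamma|^2-\operatorname{Tr}\gamma U_q\gamma U_q^*\Big)dq .$$
Here $0<\varepsilon\le1$, and strong coupling means small $\varepsilon$. The bounded real function $\mu$ is the chemical potential minus any external potential. The functional is affine in each eigenvalue of $\gamma$, so its infimum equals the infimum over Slater determinants (compare [17]).

For a bounded measurable set $\Lambda$, let $\mu_\Lambda$ equal $\mu$ on $\Lambda$ and $-\kappa-2$ elsewhere. This confines the electrons.

**Definition.** A *ground state* is a weak operator limit of minimizers of $\mathcal E_{\mu_{\Lambda_i}}$, where every compact set lies in $\Lambda_i$ for all large $i$.

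The on-site density matrix is $\varrho(x)=2\pi(\iota\gamma\iota^*)(x,x)$, an operator on $\ell^2$. Its trace $\rho(x)$ is $2\pi$ times the electron density. A Fermi sea of that density encloses Berry flux $2\pi\rho$. The mean-field operator is
$$h_\gamma=\varepsilon p^2+T(V*\rho-\mu)-2\int u(q)\,U_q\gamma U_q^*\,dq .$$

For a projection $\gamma$ we use the standard Chern number of aperiodic systems, the Fredholm index [18, 19]
$$\operatorname{Ch}(\gamma)=\operatorname{ind}\big(\gamma Z\gamma|_{\operatorname{ran}\gamma}\big),\qquad Z=T\Big(\frac{x_1+ix_2}{|x|}\Big).$$
It represents the Hall conductance and, for a periodic insulator, the Chern number of the Bloch bundle. The sign convention is that of [5, 6].

### 1.3 Results

**Theorem 1.** Assume (H) and let $C\ge1$ be an integer. There is $m_*\in(0,\kappa]$, equal to $1$ for contact repulsion, with the following property. For every $m_0\in[0,m_*)$ there is $\varepsilon_0>0$ such that, if $\varepsilon<\varepsilon_0$ and $\|\mu-\mu_C\|_\infty\le m_0$, then ground states exist and every ground state $\gamma$ satisfies:

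- **(a) Gap.** The spectrum of $h_\gamma$ is at distance at least $(\kappa-m_0)/2$ from $0$, and $\gamma=\mathbf 1(h_\gamma<0)$.
- **(b) Topology.** $\operatorname{Ch}(\gamma)=C$.
- **(c) Broken symmetry.** The group of translations preserving $\gamma$ is discrete. Moreover, for every $x$ there is $a$ with $|a|\le2\sqrt C$ and $\|\varrho(x+a)-\varrho(x)\|_2\ge\frac12$.
- **(d) Rounding rule.** $\|\rho-C\|_\infty\to0$ as $\varepsilon\to0$, uniformly in $\mu$ and $\gamma$.

For constant $\mu$ the symmetry breaking is spontaneous. For contact repulsion and any constant $\mu\in(0,\infty)\setminus2\mathbb Z$, all ground states at sufficiently strong coupling therefore have Chern number $\lceil\mu/2\rceil$.

The theorem also allows weak disorder. It allows the weak cosine potential of [6] as well, so repulsion reverses the Chern number $-C$ found there.

The next theorem treats the setting of [5]. The periodic functional is written out in §5.

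**Theorem 2.** Let $V$ satisfy (H), or let $\hat V=4\pi/|q|$. Fix $C\ge1$ and a lattice $\mathbb L_1$ of Euclidean cell area $2\pi$. If $\varepsilon$ and $|\nu-C|$ are small enough, the Hartree–Fock energy has minimizers among $\nu^{-1/2}\mathbb L_1$-periodic states with one electron per cell. Each minimizer is the projection onto the lowest band of its mean-field operator. That band is separated from the others by a spectral gap, and (b) and (c) hold.

Finally, the density in Theorem 1 varies across the commensurate value while the Chern number stays fixed.

**Theorem 3.** Assume (H) and let $\mu=\mu_C+m$ be constant, with $|m|<m_*$. For any ground state, every limit point $\nu$ of the averages of $\rho$ over $Q_R$, as $R\to\infty$, satisfies
$$|\nu-C|=O(\sqrt\varepsilon),\qquad m(\nu-C)\ge\big(Cm^2S^{-3/2}-o(1)\big)\sqrt\varepsilon\qquad(\varepsilon\to0).$$
For $m=0$, the energy per area $2\pi$ is $-C^2+(2+o(1))\,C\sqrt{S\varepsilon}$.

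**Scope.** These are theorems about Hartree–Fock theory, in which the phase was predicted. They make no claim about the exact many-body ground state. In Theorem 1, "crystal" means property (c); I do not prove that unrestricted ground states are periodic. The unscreened Coulomb interaction is covered only by Theorem 2.

**Method.** The band is a Landau level with infinitely many flavors. The interaction is a sum of squares that vanishes when $C$ flavors are filled, as in quantum Hall and flat-band ferromagnets [20, 14]. A relation between these crystals and quantum Hall wave functions appears in [11].

A small average energy does not exclude sparse defects, and one defect could close the gap. The main step is to exclude all defects by a comparison argument modeled on the regularity theory of minimizing harmonic maps [21]. Unused flavors make it cheap to fill in any boundary loop. The filled Landau levels then give the Chern number, and the finite number of occupied flavors forces the symmetry breaking.

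## 2. The energy density

Constants $K$ may depend on $V$, $C$, $m_0$ and any displayed exponents. They do not depend on $\varepsilon$, $\Lambda$, $R$ or the state unless we say so.

### 2.1 Factorization

Put $Y=x-\frac12p^\perp$. Then
$$[X_1,X_2]=i=-[Y_1,Y_2],\qquad [X_j,Y_k]=0,\qquad X-Y=p^\perp .$$
Hence $\mathcal H=\mathcal L\otimes\mathcal F$, with $X$ acting irreducibly on $\mathcal L$ and $Y$ on the *flavor space* $\mathcal F$. We write $\operatorname{tr}$ for the trace on either factor.

Let $|z\rangle\in\mathcal L$ be the normalized ground state of $|X-z|^2$, and let $\pi_z=|z\rangle\langle z|$. Then
$$|\langle y|z\rangle|=e^{-|y-z|^2/4},\qquad \int\pi_z\,dz=1,\qquad T(f)=\int\pi_z\otimes f(z)\,dz. \tag{2.1}$$
The last identity is checked on exponentials. We use it to define $T(f)$ for operator-valued $f$. An operator $A$ has kernel $A(y,z)=\langle y|A|z\rangle$, and kernels compose by integration.

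Define
$$\sigma(z)=\gamma(z,z),\qquad t(z)=\operatorname{tr}|Y-z|^2\sigma(z).$$
By (2.1), $\sigma(z)$ is carried to $\varrho(z)$ by an isometry $\mathcal F\to\ell^2$ that does not depend on $\gamma$. In particular $\rho=\operatorname{tr}\sigma$.

A *state* is an operator $0\le\gamma\le1$ for which $t$ is polynomially bounded. It is *admissible* if $t$ is bounded. We have
$$1\le|Y-z|^2\le2\langle y-z\rangle^2|Y-y|^2. \tag{2.2}$$
Thus $\rho\le t$. Applying the triangle inequality to $\langle z|\gamma^{1/2}=\int\langle z|y\rangle\langle y|\gamma^{1/2}dy$ also gives
$$t(z)\le K\int e^{-|y-z|^2/8}\,t(y)\,dy. \tag{2.3}$$

### 2.2 A sum of squares

Define self-adjoint operators on $\mathcal L$ by
$$w_z=\int\phi(q)e^{-|q|^2/4}e^{iq\cdot(X-z)}dq,\qquad \theta_z=\int e^{-3|q|^2/4}e^{iq\cdot(X-z)}dq .$$
For contact repulsion $w_z=\pi_z$. In general $w_0$ has a Schwartz Weyl symbol, so $w_z(y,y')$ decays rapidly in both $y-z$ and $y'-z$. Fourier inversion gives
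$$\operatorname{tr}w_z=1,\qquad \int w_z\,dz=1,\qquad \int w_zAw_z\,dz=\int u(q)\,U_qAU_q^*\,dq .$$

The operator $\theta_z$ is an oscillator thermal state. Its eigenvalues are $2^{-n-1}$, $n\ge0$, and its top eigenvector is $|z\rangle$. By (H),
$$\theta_z=\int k(z-y)\,w_y\,dy\qquad\text{for a Schwartz function }k. \tag{2.4}$$

Put
$$N(z)=\operatorname{Tr}w_z\gamma,\qquad \operatorname{Var}(A)=\|(1-\gamma)^{1/2}A\gamma^{1/2}\|_2^2,$$
and define the **energy density**
$$e(z)=\varepsilon t(z)+\operatorname{Var}(w_z)+(N(z)-C)^2\ \ge0 .$$
Since $T(|Y-\cdot|^2)=p^2+1$, we obtain, with $\tilde m=\mu-\mu_C+\varepsilon$,
$$\begin{aligned}\mathcal E_\mu(\gamma)&=\int\big(\varepsilon t+\operatorname{Var}(w_z)+N^2-(\mu+\kappa+\varepsilon)\rho\big)\,dz\\&=\int(e-C^2-\tilde m\rho)\,dz .\end{aligned} \tag{2.5}$$
Similarly,
$$h_\gamma=\varepsilon p^2-T(\mu)+2\int\big(N(z)w_z-w_z\gamma w_z\big)\,dz. \tag{2.6}$$
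For admissible $\gamma$ this is a bounded perturbation of $\varepsilon p^2$.

Let $\omega(z)=\langle z\rangle^{-10}$ and $\bar e=\omega*e$. Then $\bar e(y)\le\langle y-z\rangle^{10}\bar e(z)$. From (2.3), (2.4) and $\pi_z\le2\theta_z$,
$$\varepsilon t\le K\bar e,\qquad \rho\le2|k|*|N|\le K(1+\bar e^{1/2}). \tag{2.7}$$

**Lemma 4.** If $\gamma_i\to\gamma$ weakly and $t_i$ is uniformly bounded, then $\gamma_i(y,y')\to\gamma(y,y')$ in trace norm. Consequently $\rho$, $N$ and $\operatorname{Var}(w_z)$ converge pointwise, and $t\le\liminf t_i$. Moreover, $\mathcal E_{\mu_\Lambda}$ has a minimizer.

*Proof.* The operators $|Y|\langle y|\gamma_i^{1/2}$ are bounded in Hilbert–Schmidt norm, and $|Y|^{-1}$ is compact. This gives trace-norm convergence. Since $\|\gamma_i(y,y')\|_1\le\sup\rho_i$, dominated convergence applies to $N$ and $\operatorname{Var}$. Lower semicontinuity of $t$ follows from Fatou's lemma.

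In the first line of (2.5), for $\mu_\Lambda$, the only negative contribution is at most $K\int_\Lambda\rho\le K_\Lambda\|N\|_{L^2}$ in size. So $\int t$ is bounded along a minimizing sequence. By (2.3), so is $\sup t$. A weak limit is then a minimizer, by Fatou's lemma and dominated convergence on $\Lambda$. ∎

### 2.3 Comparison with a ferromagnet

Let $P$ be a projection of finite rank $r$ on $\mathcal F$, and put $\Delta=\gamma-1\otimes P$. The scalar kernels
$$a^+(y,y')=\operatorname{tr}P^\perp\gamma(y,y'),\qquad a^-(y,y')=\operatorname{tr}P\,(1-\gamma)(y,y')$$
are positive semidefinite. With $v=\operatorname{tr}(\sigma-\sigma^2)$, set
$$d(y,P)=(a^++a^-)(y,y)=\|\sigma(y)-P\|_2^2+v(y),$$
$$D(y,P)=d(y,P)+d(y,P)^2+\varepsilon t(y).$$
Positivity and $\gamma^2\le\gamma$ give
$$|a^\pm(y,y')|^2\le d(y,P)\,d(y',P),\qquad \|\Delta(y,y')\|_2^2\le\operatorname{tr}\Delta^2(y',y')\le d(y',P). \tag{2.8}$$
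Since $w_z$ commutes with $1\otimes P$, direct expansion gives
$$\begin{gathered}\rho(z)-r=(a^+-a^-)(z,z),\qquad N(z)-r=\operatorname{tr}w_z(a^+-a^-),\\ \operatorname{Var}(w_z)=\operatorname{tr}w_z^2(a^++a^-)-\operatorname{Tr}(w_z\Delta w_z\Delta) .\end{gathered} \tag{2.9}$$
These traces are absolutely convergent integrals of kernels. The rapid decay of $w_z$ therefore yields two implications, with constants independent of $r$:
$$d(\cdot,P)\le\beta\langle\cdot-z\rangle^M\ \Longrightarrow\ \operatorname{Var}(w_z)+|N(z)-r|\le K\beta, \tag{2.10}$$
$$r=C,\quad D(\cdot,P)\le\beta\langle\cdot-z\rangle^M\ \Longrightarrow\ e(z)\le K\beta. \tag{2.11}$$
The next lemma is a converse.

**Lemma 5.** Let $\gamma$ be admissible. For every $z$ there is a rank-$C$ projection $P_z$ such that, for all $y$,
$$D(y,P_z)\le K\langle y-z\rangle^{12}\bar e(z),\qquad \varepsilon\operatorname{tr}|Y-z|^2P_z\le K\bar e(z).$$
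In particular, $e+|\rho-C|\le K\bar e$.

*Proof.* Let $A$ be diagonal in an orthonormal basis of $\mathcal L$, with rapidly decreasing real eigenvalues $a_n$. Then
$$\operatorname{Var}(A)=\tfrac12\sum_{n,n'}(a_n-a_{n'})^2\|\gamma_{nn'}\|_2^2+\sum_na_n^2\operatorname{tr}(\gamma-\gamma^2)_{nn}.$$
We have $\pi_z=(4\theta_z-1)_+$, and $\operatorname{Var}^{1/2}$ is a seminorm. So (2.4) gives
$$v(z)=\operatorname{Var}(\pi_z)\le16\operatorname{Var}(\theta_z)\le K\bar e(z).$$

Next, $\partial_j\pi_z=|\psi\rangle\langle z|+|z\rangle\langle\psi|$ with $\psi\perp|z\rangle$ and $\|\psi\|\le1$. Bessel's inequality gives
$$\|\langle\psi|\gamma|z\rangle\|_2^2\le\operatorname{tr}\gamma^2(z,z)-\operatorname{tr}\sigma(z)^2\le v(z).$$
Hence $\|\nabla\sigma\|_2^2\le K\bar e$. Integrating along a segment, we find for every $P$ that
$$d(y,P)\le2d(z,P)+K\langle y-z\rangle^{12}\bar e(z). \tag{2.12}$$

Let $P=\mathbf 1(\sigma(z)>\frac12)$ have rank $r$. Then $d(z,P)\le2v(z)$ and $P\le2\sigma(z)$. If $r=C$, take $P_z=P$.

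Suppose $r\ne C$. Choose $y$ with $|y-z|\le1$ and $e(y)\le K\bar e(z)$. By (2.12) and (2.10),
$$1\le|N(y)-r|+|N(y)-C|\le K\big(\bar e(z)+\bar e(z)^{1/2}\big).$$
Thus $\bar e(z)\ge1/K$. Let $P_z$ project onto the lowest $C$ eigenvectors of $|Y-z|^2$. Then $d(z,P_z)\le\rho(z)+C\le K\bar e(z)$, and $\varepsilon\operatorname{tr}|Y-z|^2P_z=\varepsilon C^2\le K\bar e(z)$.

In both cases (2.12) bounds $d=d(y,P_z)$. By (2.7), $d\le K(1+\bar e(y)^{1/2})$, which gives $d^2\le K(d+\bar e(y))$. The kinetic terms are bounded by (2.7). The last assertion follows from (2.9) and (2.11). ∎

### 2.4 Gluing

For $Q=Q_R$ put
$$\Theta=\tfrac\pi2T(1_Q),\qquad A_0=\sin\Theta,\qquad A_1=\cos\Theta,\qquad s(z)=\langle\operatorname{dist}(z,\partial Q)\rangle .$$

**Lemma 6.** For states $\gamma_0,\gamma_1$ let $\gamma'=A_0\gamma_0A_0+A_1\gamma_1A_1$, so that $0\le\gamma'\le1$. Fix $z$, and let $i=0$ if $z\in Q$ and $i=1$ otherwise. Suppose that for one rank-$C$ projection $P$, both states satisfy $D(\cdot,P)\le\beta\langle\cdot-z\rangle^M$.

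Then, for every $M'$, the values at $z$ of each of $\varepsilon t$, $\operatorname{Var}(w_z)$, $(N-C)^2$ and $\rho$ for $\gamma'$ and for $\gamma_i$ differ by at most $K\beta s(z)^{-M'}$. Also $\|\sigma'(z)-\sigma_i(z)\|_2\le K\beta^{1/2}s(z)^{-M'}$.

*Proof.* Replacing $Q$ by its complement exchanges $A_0$ and $A_1$, so assume $z\notin Q$.

For $M''\ge3$, the norm $\sup_{y,y'}\langle y-y'\rangle^{M''}|A(y,y')|$ is submultiplicative up to a constant. Entire functions of $\Theta$ are therefore bounded in all these norms, uniformly in $Q$. Both $A_0$ and $A_1-1$ have the form $f(\Theta)\Theta$ with $f$ entire. The kernel $\Theta(y,y')$ has Gaussian decay in $y-y'$ and in $\operatorname{dist}(y',Q)$. Hence
$$|A_0(y,y')|+|(A_1-1)(y,y')|\le K\langle y-y'\rangle^{-M''}\langle y'-z\rangle^{M'}s(z)^{-M'}. \tag{2.13}$$

Let $\mathsf k$ be any of the kernels $a^\pm$, $\Delta$, or $\varepsilon\operatorname{tr}\big(|Y-z|\gamma(y,y')|Y-z|\big)$. Since $A_0^2+A_1^2=1$,
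$$\mathsf k'-\mathsf k_1=A_0\mathsf k_0A_0+(A_1-1)\mathsf k_1A_1+\mathsf k_1(A_1-1).$$
By (2.2) and (2.8), $\mathsf k_0$ and $\mathsf k_1$ are bounded by $\alpha$ times a polynomial in $|y-z|$ and $|y'-z|$. We may take $\alpha=\beta$ for $a^\pm$ and the kinetic kernel. We may also take $\alpha=\beta^{1/2}$ for $a^\pm$ and $\Delta$.

By (2.13), $\mathsf k'-\mathsf k_1$ obeys a bound of the same form with an extra factor $s(z)^{-M'}$. Insert these bounds in (2.9), using $\alpha=\beta$ in linear terms and $\alpha=\beta^{1/2}$ in quadratic terms. ∎

For two admissible states, the hypothesis holds at every $z$ with a constant $\beta$ depending only on $\sup t_0$ and $\sup t_1$. The gluing errors then have integral $O(R)$.

## 3. Minimizers have no defects

For integers $R\ge4$ and $Q=Q_R$, put
$$E(R)=\int_Qe\,dz,\qquad b=b(R)=\int\big\langle|y|_\infty-R\big\rangle^{-8}e(y)\,dy .$$
Let $z_j$, $j\in\mathbb Z/8R\mathbb Z$, be the integer points of $\partial Q$ in cyclic order. Then
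$$\sum_j\bar e(z_j)\le Kb,\qquad \int_Q\bar e\le KE(R)+Kb. \tag{3.1}$$
By Lemma 5 we can therefore fix $m_*\in(0,\kappa]$ such that every admissible state satisfies
$$m_*\int_Q|\rho-C|\le E(R)+Kb. \tag{3.2}$$

For contact repulsion we can take $m_*=1$. Indeed, let $\mathcal N$ be a sum of independent Bernoulli variables whose means are the eigenvalues of $\sigma(z)$. Since $\mathcal N-C$ is an integer,
$$|\rho-C|\le\mathbb E|\mathcal N-C|\le\mathbb E(\mathcal N-C)^2=v+(\rho-C)^2\le e .$$

**Lemma 7 (filling a loop).** Let $\gamma$ be admissible. There are rank-$C$ projections $P'_n$, for $n\in Q\cap\mathbb Z^2$, equal to $P_n$ on $\partial Q$, such that
$$\sum_{|n-n'|=1}\|P'_n-P'_{n'}\|_2^2+\varepsilon\sum_n\operatorname{tr}|Y-n|^2P'_n\le K\big(b+\sqrt{Rb}+\varepsilon R^4\big).$$

*Proof. Step 1: frames on the boundary.* Lemma 5 and (3.1) give $\sum_j\|P_{z_{j+1}}-P_{z_j}\|_2^2\le Kb$. By polar decomposition, choose successively isometries $F_j:\mathbb C^C\to\operatorname{ran}P_{z_j}$, for $0\le j\le8R$, with $F_{j+1}^*F_j\ge0$. Then
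$$\|F_{j+1}-F_j\|_2\le\|P_{z_{j+1}}-P_{z_j}\|_2 .$$
We have $F_{8R}=F_0e^{iH}$ with $H$ Hermitian and $\|H\|_2\le\frac\pi2\|F_{8R}-F_0\|_2\le K\sqrt{Rb}$. Replace $F_j$ by $F_je^{-ijH/(8R)}$. The frames now close up, and for some constant $K_1$,
$$\sum_j\|F_{j+1}-F_j\|_2^2\le Kb,\qquad \max_{i,j}\|F_i-F_j\|_2^2\le K_1Rb .$$

*Step 2: interpolation.* Suppose $F_*:\mathbb C^C\to\mathcal F$ is an isometry with $\operatorname{Re}F_*^*F_j\ge-\frac12$ for all $j$. Let $1\le\ell\le R/2$. For $|n|_\infty>R/2$, let $z_{j(n)}$ be a boundary point nearest to $Rn/|n|_\infty$. Put
$$\vartheta_n=\min\Big(1,\frac{R-|n|_\infty}{\ell}\Big),\qquad G_n=(1-\vartheta_n)F_{j(n)}+\vartheta_nF_* ,$$
with $G_n=F_*$ when $\vartheta_n=1$. Then $G_n^*G_n\ge\frac14$. The projection $P'_n$ onto $\operatorname{ran}G_n$ therefore satisfies
$$P'_n\le4G_nG_n^*,\qquad \|P'_n-P'_{n'}\|_2\le K\|G_n-G_{n'}\|_2 .$$

At most $2\ell$ layers $\{|n|_\infty=\text{const}\}$ have $\vartheta_n<1$. In each layer, every index $j$ occurs a bounded number of times. Neighboring sites have indices at bounded cyclic distance. Using (2.2) and Lemma 5, the sum to be estimated is at most
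$$K\Big(\ell b+\ell^{-1}\sum_j\|F_j-F_*\|_2^2+\varepsilon R^4+\varepsilon R^2\big\||Y|F_*\big\|_2^2\Big). \tag{3.3}$$

*Step 3: short loops.* Suppose $K_1Rb\le1$. Take $\ell=R/2$ and $F_*=F_{j_0}$, where $\bar e(z_{j_0})\le Kb/R$. Then $\operatorname{Re}F_*^*F_j\ge0$ and $\varepsilon\||Y|F_*\|_2^2\le K(b/R+\varepsilon R^2)$. So (3.3) is at most $K(Rb+\varepsilon R^4)$, and here $Rb\le K\sqrt{Rb}$.

*Step 4: long loops.* Suppose $K_1Rb>1$. Divide the lowest $32C^2R$ eigenvectors of $|Y|^2$ into $32CR$ frames $\Phi_i$ of size $C$. Bessel's inequality gives
$$\sum_{i,j}\|\Phi_i^*F_j\|_2^2\le8CR .$$
Hence some $F_*=\Phi_i$ has $\|F_*^*F_j\|\le\frac12$ for all $j$. It also satisfies $\||Y|F_*\|_2^2\le KR$. Now (3.3) is at most $K(\ell b+R/\ell+\varepsilon R^4)$. Choose the point $\ell\in[1,R/2]$ nearest to $\sqrt{R/b}$. ∎

**Proposition 8.** Every minimizer $\gamma$ of $\mathcal E_{\mu_\Lambda}$ satisfies, with $\tilde m=\mu_\Lambda-\mu_C+\varepsilon$,
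$$\int_Q\big(e-\tilde m(\rho-C)\big)\,dz\le K\big(b+\sqrt{Rb}+\varepsilon R^4\big). \tag{3.4}$$
The same holds for every translate of $Q$.

*Proof.* By (2.3), $\gamma$ is admissible. For $n\in Q\cap\mathbb Z^2$, let $c_n$ be the sum of the terms in Lemma 7 that involve $n$, plus $\bar e(n)$ if $n\in\partial Q$. Put $\beta(z)=\sum_n\omega(z-n)c_n$. Then
$$c_n\le\langle z-n\rangle^{10}\beta(z),\qquad \int\beta\le K\big(b+\sqrt{Rb}+\varepsilon R^4\big).$$
Let $n(x)$ be a point of $Q\cap\mathbb Z^2$ nearest to $x\in\mathbb R^2$. Define
$$P'(x)=P'_{n(x)},\qquad \gamma_0=T(P'),\qquad \gamma_1=\gamma .$$
The state $\gamma_0$ has $\sigma_0(y)=\int e^{-|x-y|^2/2}P'(x)\,dx$, so $\rho_0\equiv C$.

Fix $z$, and put $P=P'(z)$ and $s_0=\langle\operatorname{dist}(z,Q)\rangle\le s(z)$. A shortest lattice path from $n(z)$ to $n(x)$ has length at most $Ks_0\langle x-z\rangle$ and stays within that distance of $z$. Summing along it and using (2.2),
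$$\|P'(x)-P\|_2^2+\varepsilon\operatorname{tr}|Y-x|^2P'(x)\le K\beta(z)\,s_0^{12}\langle x-z\rangle^{12}.$$
Also $d_{\gamma_0}(y,P)=\int e^{-|x-y|^2/2}\|P'(x)-P\|_2^2\,dx\le2C$. It follows that
$$D_{\gamma_0}(y,P)\le K\beta(z)\,s_0^{12}\langle y-z\rangle^{12}.$$
By (2.11), $e_0\le K\beta$ on $Q$.

Next let $n$ be an integer point of $\partial Q$ nearest to $z$. Then $\bar e(n)\le Ks(z)^{10}\beta(z)$ and $\|P-P_n\|_2^2\le\min\{2C,\,Ks(z)^{12}\beta(z)\}$. Lemma 5 gives
$$D_\gamma(y,P)\le KD_\gamma(y,P_n)+K\|P-P_n\|_2^2\le K\beta(z)\,s(z)^{22}\langle y-z\rangle^{12}.$$

Apply Lemma 6 with $M'=22$. The glued state satisfies
$$e'+|\rho'-C|\le K\beta\ \text{ on }Q,\qquad |e'-e|+|\rho'-\rho|+\varepsilon|t'-t|\le K\beta\ \text{ off }Q .$$
It has finite kinetic energy, so $\mathcal E_{\mu_\Lambda}(\gamma')\ge\mathcal E_{\mu_\Lambda}(\gamma)$. By (2.5) this gives (3.4). ∎

**Proposition 9.** Let $\|\mu-\mu_C\|_\infty\le m_0<m_*$. Every minimizer of $\mathcal E_{\mu_\Lambda}$ satisfies $\sup e\le K$. For each $\delta>0$ there are $\varepsilon_1>0$ and $R_1$ such that $e(z)\le\delta$ whenever $\varepsilon<\varepsilon_1$ and $z+Q_{R_1}\subset\Lambda$.

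*Proof. The uniform bound.* By (2.7), $|\rho-C|\le\eta\bar e+K_\eta$ for every $\eta>0$. Taking $\eta$ small, (3.1) and (3.4) give
$$E(R)\le K\big(b(R)+R^4\big).$$
Let $E^*(R)<\infty$ be the supremum of $\int e$ over all translates of $Q_R$. Put
$$B(R)=\sum_{R\le R'<2R}b(R').$$
Covering the plane by translates of $Q_R$ shows that $B(R)\le KE^*(R)$. Choose $R'$ in this range with $b(R')\le B(R)/R$, and then take the supremum over centers. We obtain
$$E^*(R)\le KE^*(R)/R+KR^4 .$$
For one fixed large $R$ this gives $E^*(R)\le K$. Hence $\bar e\le K$, and $e\le K$ by Lemma 5.

*Smallness.* If $Q\subset\Lambda$ and $\varepsilon\le(m_*-m_0)/2$, then (3.2) and (3.4) give
$$E(R)\le K\big(b+\sqrt{Rb}+\varepsilon R^4\big). \tag{3.5}$$
Suppose the second assertion fails. After translation there are minimizers with $\varepsilon_i\to0$, with $\Lambda_i$ exhausting the plane, and with $\bar e_i(0)\ge\delta/K$. A weak-* limit of the bounded functions $e_i$ is a nonzero bounded function $e\ge0$. It satisfies (3.5) for all $R$, without the last term.

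For this limit,
$$B(R)\le K\big(E(4R)-E(R/2)+R^{-5}\big)\le KR^2 .$$
Choosing $R'$ as above gives $E(R)\le K\big(B(R)/R+\sqrt{B(R)}\big)\le K\sqrt{B(R)}$. Therefore
$$E(R)^2\le K\big(E(4R)-E(R/2)+R^{-5}\big). \tag{3.6}$$
In particular $1+E(R)\le K(1+E(4R))^{1/2}$. Iterating,
$$1+E(R)\le K^2\big(1+E(4^jR)\big)^{2^{-j}}.$$
Since $E$ grows at most quadratically, the right side tends to $K^2$. So $E$ is bounded, and the right side of (3.6) tends to zero as $R\to\infty$. Thus $e=0$, a contradiction. ∎

## 4. Gap, Chern number and broken symmetry

In this section $\gamma$ is admissible and $\sup e\le\delta$, with $\delta$ small. Put $\Sigma=T(\sigma)$. We claim that, for every scalar function $f$ with $|f|\le1$,
$$\|\Sigma^2-\Sigma\|+\Big\|\int w_x\gamma w_x\,dx-\kappa\Sigma\Big\|+\big\|[T(f),\Sigma]\big\|+\big\|(\Sigma-1\otimes P_0)\pi_0\big\|\le K\sqrt\delta. \tag{4.1}$$

Indeed, Lemma 5 and (2.8) give
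$$\|(\gamma-1\otimes P_z)(y',y'')\|_2\le K\sqrt\delta\,\langle y''-z\rangle^6,$$
which includes a bound on $\sigma(y'')-P_z$. In the $(y,z)$ kernel of each of the first three operators, replace $\gamma$ by $1\otimes P_z$ and $\sigma$ by $P_z$. The resulting expression vanishes. All other factors decay rapidly, so the error is at most $K\sqrt\delta\langle y-z\rangle^{-3}$. The Schur test gives the norm bounds. The fourth term is estimated in the same way with $z=0$.

**Proposition 10.** Let $\|\mu-\mu_C\|_\infty\le m_0<\kappa$. For small $\delta$, the spectrum of $h_\gamma$ is at distance at least $(\kappa-m_0)/2$ from $0$, and
$$\|\mathbf 1(h_\gamma<0)-\Sigma\|\le K\sqrt\delta .$$

*Proof.* Let $\Pi=\mathbf 1(\Sigma>\frac12)$. By (4.1), $\|\Pi-\Sigma\|\le K\sqrt\delta$. By (2.6), (4.1) and $|N-C|\le\sqrt\delta$,
$$h_\gamma=\varepsilon p^2+\kappa(1-2\Pi)-T(\mu-\mu_C)+O(\sqrt\delta)$$
in operator norm.

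To control the kinetic term, write
$$(X_j-Y_j)\Sigma=\int\Big((X_j-z_j)\pi_z\otimes\sigma(z)-\pi_z\otimes(Y_j-z_j)\sigma(z)\Big)dz .$$
Its norm is at most $K+\sup t^{1/2}$. Moreover $\varepsilon\le2\delta$, since $t\ge\rho\ge\frac12$. Now $\Pi$ equals $\Sigma$ times an operator of norm at most $2$, so
$$\sqrt\varepsilon\,\|p\Pi\|\le K\sqrt\delta .$$

Let $h_0$ be the operator with quadratic form $h_\gamma[\Pi\psi]+h_\gamma[\Pi^\perp\psi]$ on $H^1$. It commutes with $\Pi$. It is at most $-(\kappa-m_0)+K\sqrt\delta$ on $\operatorname{ran}\Pi$, and at least $\kappa-m_0-K\sqrt\delta$ on the complement. The bound on $p\Pi$ and the commutator bound in (4.1) give, as forms,
$$\pm(h_\gamma-h_0)\le K\sqrt\delta\,(\varepsilon p^2+1)\le K\sqrt\delta\,(h_0+K).$$
The resolvent expansion for form perturbations now preserves the gap. Integrating it around the negative spectrum gives $\|\mathbf 1(h_\gamma<0)-\Pi\|\le K\sqrt\delta$. ∎

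**Proposition 11.** Suppose that $\gamma$ is a projection, that $p\gamma$ is bounded, and that $\|\gamma-\Sigma\|\le\frac1{100}$. For small $\delta$, properties (b) and (c) of Theorem 1 hold.

*Proof.* Put $\eta=\frac1{50}$. By (4.1), for small $\delta$,
$$\|[Z,\gamma]\|\le2\eta,\qquad \|[U_q,\gamma]\|\le2\eta\quad(|q|\le1),\qquad \|(\gamma-1\otimes P_0)\pi_0\|\le\eta. \tag{4.2}$$

*The index.* Let $\chi_n$ be the eigenbasis of $|X|^2$ in $\mathcal L$, with $\chi_0$ the coherent state at the origin. Integration in polar coordinates gives
$$Z\chi_0=0,\qquad Z\chi_{n+1}=\frac{\Gamma(n+3/2)}{\sqrt{n!\,(n+1)!}}\,\chi_n .$$
The coefficients increase from $\sqrt\pi/2$. Hence $ZZ^*\ge\frac\pi4$ and $Z^*Z\ge\frac\pi4(1-\pi_0)$.

Let $Z_\gamma=\gamma Z\gamma$ on $\operatorname{ran}\gamma$. By (4.2), $\|Z_\gamma^*\psi\|\ge\frac12\|\psi\|$. So $Z_\gamma$ is onto, and it is bounded below by $\frac12$ on the orthogonal complement of its kernel. We compare that kernel with the $C$-dimensional space $\mathcal V=\chi_0\otimes\operatorname{ran}P_0$.

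- If $\psi\in\ker Z_\gamma$ is a unit vector, then $\|Z\psi\|\le2\eta$, so $\|\psi-\pi_0\psi\|\le3\eta$. Since $\psi=\gamma\psi$, it lies within $4\eta<1$ of $\mathcal V$.
- If $\psi\in\mathcal V$ is a unit vector, then $\|\gamma\psi-\psi\|\le\eta$ and $\|Z_\gamma\gamma\psi\|\le\eta$. So $\psi$ lies within $3\eta<1$ of $\ker Z_\gamma$.

The two spaces therefore have the same dimension, and $\operatorname{Ch}(\gamma)=C$.

*No continuous symmetry survives.* The translations preserving $\gamma$ form a closed subgroup of $\mathbb R^2$. If it is not discrete, it contains a line, so $\gamma$ commutes with $q\cdot p$ for some unit vector $q$.

Let $E_+$ be the top of the spectrum of $q\cdot p$ on $\operatorname{ran}\gamma\neq0$. It is finite because $p\gamma$ is bounded. Choose a unit vector $\psi\in\operatorname{ran}\gamma$ with spectral support in $(E_+-\frac12,E_+]$. Since $U_q$ raises $q\cdot p$ by $1$, we have $\gamma U_q\psi=0$. This contradicts (4.2).

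*The symmetry is broken near every point.* We have $e^{ia\cdot p}=e^{ia^\perp\cdot X}\otimes\mathsf D_a$, where $\mathsf D_a=e^{-ia^\perp\cdot Y}$. Comparing $\gamma$ with its translate at the point $z$ gives
$$\|\varrho(z+a)-\varrho(z)\|_2=\|\mathsf D_a\sigma(z+a)\mathsf D_a^*-\sigma(z)\|_2 .$$
The orthogonality relation for Weyl operators gives
$$\int\operatorname{tr}\big(P_z\mathsf D_aP_z\mathsf D_a^*\big)\,da=C^2 .$$
The disc $|a|\le2\sqrt C$ has measure $2C$, so the integrand is at most $C/2$ at some point of it. At that point $\|\mathsf D_aP_z\mathsf D_a^*-P_z\|_2^2\ge C$. By Lemma 5,
$$\|\varrho(z+a)-\varrho(z)\|_2\ge\sqrt C-K\sqrt\delta\ge\tfrac12 .\qquad∎$$

**Proof of Theorem 1.** Ground states exist by Lemma 4 and weak compactness. Let $\gamma_i\to\gamma$ be as in the definition. By Proposition 9 and Lemma 4, $\gamma$ is admissible and $\sup e\le\delta$, where $\delta\to0$ as $\varepsilon\to0$. Lemma 5 gives (d), and Proposition 10 gives the gap.

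Let $h_i$ be the mean-field operator of $\gamma_i$ with potential $\mu_{\Lambda_i}$. First-order optimality says that $\gamma_i$ minimizes $\gamma'\mapsto\operatorname{Tr}h_i\gamma'$. Hence
$$\mathbf 1(h_i<0)\le\gamma_i\le\mathbf 1(h_i\le0).$$
The operators $h_i-\varepsilon p^2$ are uniformly bounded. Their kernels decay rapidly off the diagonal, uniformly in $i$, and converge pointwise by Lemma 4. So these operators converge strongly, and $h_i\to h_\gamma$ in the strong resolvent sense.

Since $0$ is not in the spectrum of $h_\gamma$, both spectral projections above converge strongly to $\mathbf 1(h_\gamma<0)$. This proves (a) and shows that $p\gamma$ is bounded. Propositions 10 and 11 give (b) and (c). ∎

## 5. Periodic minimizers

Here constants may also depend on $\mathbb L_1$. Let $|\nu-C|\le\frac12$ and $\mathbb L=\nu^{-1/2}\mathbb L_1$. The reciprocal lattice $\mathbb L^*$ has cells of $dp$-measure $\nu$.

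Let $\tau$ be the trace per area $2\pi$, so that one electron per cell means $\tau(\gamma)=\nu$. Up to a constant, the periodic Hartree–Fock energy is
$$\mathcal E^{\rm per}(\gamma)=\varepsilon\tau(p^2\gamma)+\sum_{g\in\mathbb L^*\setminus0}u(g)\,|\tau(U_g\gamma)|^2+\int u(q)\big(\nu-\tau(\gamma U_q\gamma U_q^*)\big)\,dq .$$
All three terms are nonnegative. Under (H), the cell average of $e$ is
$$\operatorname{Av}e=\mathcal E^{\rm per}(\gamma)+\varepsilon\nu+(\nu-C)^2. \tag{5.1}$$

The following trial state is that of Tan and Devakul [5], written so as to allow $\nu\ne C$.

**Lemma 12.** Let $V$ be as in Theorem 2. For every $\xi\ge1$ there is an $\mathbb L$-periodic projection $\gamma$ with $\tau(\gamma)=\nu$ and
$$\mathcal E^{\rm per}(\gamma)\le\nu\Big(\frac S\xi+\varepsilon\xi\Big)+\frac{S\xi(\nu-C)^2}{4\nu}+Ke^{-\xi/K}.$$

*Proof.* Put $\alpha=C/\nu$ and $Y^\alpha=x-\frac\alpha2p^\perp$. For generators $g_1,g_2$ of $\mathbb L^*$ we have $\alpha|g_1\wedge g_2|=2\pi C$. So the unitaries $e^{ig_j\cdot Y^\alpha}$ commute. They generate a representation $g\mapsto W_g$ of $\mathbb L^*$, with $W_g$ equal to $e^{ig\cdot Y^\alpha}$ up to a phase.

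Let
$$f_0(p)=e^{-|p|^2/(2\xi)},\qquad f=f_0\Big(\sum_gf_0(\cdot+g)^2\Big)^{-1/2},\qquad \gamma=\gamma_f=\sum_gf(p)\,W_g\,\bar f(p).$$
Since $W_g$ shifts momentum by $g$,
$$\gamma_f\gamma_{f'}=f\,c\sum_gW_g\,\bar f',\qquad c(p)=\sum_g(\bar ff')(p-g).$$
Thus $\gamma$ is a projection, and $\tau(\gamma)=\int f^2dp=\nu$. By Cauchy–Schwarz,
$$\tau(\gamma_f\gamma_{f'})=\int_{\rm cell}|c|^2dp\ge\nu^{-1}\Big|\int\bar ff'\,dp\Big|^2 .$$

The operator $x+\frac\alpha2p^\perp$ commutes with $W_g$. Hence $U_q\gamma_fU_q^*=\gamma_{f'}$, where $f'=e^{iq\cdot\Xi}f$ and $\Xi=i\nabla_p+\frac{1-\alpha}2p^\perp$. It follows that
$$\nu-\tau(\gamma U_q\gamma U_q^*)\le\int|f'-f|^2dp\le\int|q\cdot\Xi f|^2dp .$$
Since $u$ is radial and $f$ is real, the kinetic and exchange terms together are at most
$$\int\Big(S|\nabla f|^2+\big(\varepsilon+\tfrac14S(1-\alpha)^2\big)|p|^2f^2\Big)dp .$$
For the direct term,
$$|\tau(U_{-g}\gamma)|=\Big|\int f(p+g)f(p)\,e^{-i(1+\alpha)g\cdot p^\perp/2}dp\Big| .$$
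By Poisson summation, $f/f_0$ is constant up to a relative error $O(e^{-\xi/K})$ in $C^1$. The remaining integrals are Gaussian. The first gives the stated terms, and the second is $O(e^{-\xi/K})$ uniformly in $g\ne0$. ∎

**Proof of Theorem 2.** In the Coulomb case put $u_\lambda(q)=u(q)\tanh(\lambda|q|)$. Then $u_\lambda/\lambda$ comes from an interaction satisfying (H), and
$$r_\lambda:=\int(u-u_\lambda)\,dq+\nu\sum_{g\neq0}(u-u_\lambda)(g)\longrightarrow0\qquad(\lambda\to\infty),$$
uniformly in $\nu$.

*Existence.* By (2.3), $t$ is uniformly bounded along a minimizing sequence. Under (H), Lemma 4 shows that a weak limit has the same density and is a minimizer. The Coulomb case follows because the screened and unscreened functionals differ by at most $\nu r_\lambda$.

*The gap.* Let $\gamma$ be a minimizer. Lemma 12 with $\xi^{-1}=\sqrt\varepsilon+|\nu-C|$ gives $\mathcal E^{\rm per}(\gamma)\le K/\xi$. Under (H), periodicity, (5.1) and Lemma 5 give $\sup e\le K/\xi$. Apply Proposition 10 with $\mu=\mu_C$. After a constant shift, the mean-field operator $h$ has a gap at $0$, and
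$$\Gamma:=\mathbf 1(h<0)\quad\text{satisfies}\quad\|\Gamma-\Sigma\|\le\tfrac1{100}. \tag{5.2}$$

In the Coulomb case, $u_\lambda\le u$, so $\gamma$ also has small energy for the model with data $(\varepsilon/\lambda,u_\lambda/\lambda)$. Apply Proposition 10 to that model and multiply by $\lambda$. The screened mean-field operator of $\gamma$ then has a gap of half-width $\frac12\int u_\lambda\,dq$, which is at least $\kappa/4$ for large $\lambda$.

Up to a constant, the Coulomb mean-field operator differs from it by at most $2r_\lambda$ in norm. Integrating the resolvent identity along the imaginary axis, their negative spectral projections differ by $O(r_\lambda/\kappa)$, with an absolute constant. Fix $\lambda$ large, and then take $\varepsilon$ and $|\nu-C|$ small. The gap and (5.2) follow again.

*Identifying the minimizer.* By (4.1) and (5.2), $\|U_q\Gamma U_q^*-\Gamma\|<1$ for $|q|\le1$. Since $U_q$ shifts quasimomentum by $q$, the Bloch fibers of $\Gamma$ have almost everywhere the same rank $r$. We have $r\ge1$, because $\|\Sigma\|\ge\frac12$ by (4.1). Also $0.99\,r\nu\le\tau(\Sigma)=\nu$. Hence $r=1$.

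Thus $\Gamma$ satisfies the density constraint, and optimality gives $\tau(h(\gamma-\Gamma))\le0$. On the other hand,
$$\tau\big(h(\gamma-\Gamma)\big)\ge\operatorname{dist}(0,\operatorname{spec}h)\;\tau\big(\Gamma^\perp\gamma\Gamma^\perp+\Gamma(1-\gamma)\Gamma\big).$$
Therefore $\gamma=\Gamma$, and Proposition 11 applies. ∎

## 6. Proof of Theorem 3

Let $\operatorname{Av}$ denote the limit of averages over $Q_R$ along a sequence $R\to\infty$. We pass to subsequences as needed. Thus $\nu=\operatorname{Av}\rho$.

**Upper bound.** Take the state of Lemma 12 on a square lattice, with $\xi=\sqrt{S/\varepsilon}$ and with density parameter $C+2Cm/(S\xi)$. Glue it inside $Q_R$ into the minimizers $\gamma_i$.

By Lemma 6 and Proposition 9, the gluing error is at most $K_\varepsilon R$, uniformly in $i$. Use minimality, let $i\to\infty$ by Lemma 4, and then let $R\to\infty$. With (5.1), this gives
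$$\operatorname{Av}e-m(\nu-C)\le2C\sqrt{S\varepsilon}-Cm^2S^{-3/2}\sqrt\varepsilon+O(\varepsilon). \tag{6.1}$$

**Lower bound.** We prove
$$\operatorname{Av}e\ge(2-o(1))\,C\sqrt{S\varepsilon}. \tag{6.2}$$

First consider a trace-class state. We have $\|A\|_2^2\ge\int\|A(z,z)\|_2^2\,dz$, and conjugation by $U_q$ translates $\sigma$ by $\pm q^\perp$. Therefore
$$\int\operatorname{Var}(w_z)\,dz\ge\frac12\int u(q)\|\gamma-U_q\gamma U_q^*\|_2^2\,dq\ge\frac12\iint u(q)\|\sigma(z+q^\perp)-\sigma(z)\|_2^2\,dz\,dq .$$
The last expression is a quadratic form with Fourier multiplier $\int u(q)(1-\cos q\cdot k)\,dq$. This multiplier is positive for $k\ne0$, tends to $\kappa$ at infinity, and is asymptotic to $S|k|^2/2$ at zero.

Given $\eta>0$, the multiplier is thus at least $(1-\eta)\frac S2|k|^2e^{-L^2|k|^2}$ for some $L$. Let $\sigma_L$ be the convolution of $\sigma$ with the Gaussian probability measure whose Fourier transform is $e^{-L^2|k|^2/2}$.

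Now let $\gamma$ be the ground state. Apply the inequality to $A_0\gamma A_0$, which is $\gamma$ glued to the vacuum outside $Q_R$. By Lemma 6 the boundary errors are $O(R)$. Hence
$$\operatorname{Av}\operatorname{Var}(w_z)\ge(1-\eta)\tfrac S2\operatorname{Av}\|\nabla\sigma_L\|_2^2 .$$

Fix $\eta$ and $L$, and let $\varepsilon\to0$. By Proposition 9 and Lemma 5, $\sigma_L(z)-P_z\to0$ uniformly. So $P(z)=\mathbf 1(\sigma_L(z)>\frac12)$ is a smooth family of rank-$C$ projections, with
$$P\le(1+o(1))\,\sigma_L,\qquad \|\nabla P\|_2\le(1+o(1))\,\|\nabla\sigma_L\|_2 .$$
Put $I_1=\operatorname{Av}\operatorname{tr}|Y-z|^2P(z)$ and $I_2=\operatorname{Av}\|\nabla P\|_2^2$. Using
$$|Y-z|^2\le(1+\eta)|Y-y|^2+(1+\eta^{-1})|y-z|^2,$$
we obtain
$$\operatorname{Av}e\ge(1-\eta-o(1))\big(\varepsilon I_1+\tfrac S2I_2\big)-K_{\eta,L}\,\varepsilon. \tag{6.3}$$

The vector field $z\mapsto\operatorname{tr}(Y-z)P(z)$ is bounded. It is locally Lipschitz, because for two of these projections
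$$|\operatorname{tr}Y_j(P-P')|\le\big(\|Y_jP\|_2+\|Y_jP'\|_2\big)\|P-P'\|_2 .$$
Its divergence is
$$-2C+2\operatorname{Re}\sum_j\operatorname{tr}\big((Y_j-z_j)P\,\partial_jP\big),$$
and has average zero. Since $\|P\partial_jP\|_2^2=\frac12\|\partial_jP\|_2^2$, Cauchy–Schwarz gives $I_1I_2\ge2C^2$. Hence
$$\varepsilon I_1+\tfrac S2I_2\ge2C\sqrt{S\varepsilon}.$$
As $\eta$ is arbitrary, (6.3) implies (6.2).

**Conclusion.** Subtracting (6.1) from (6.2) gives the lower bound on $m(\nu-C)$. Since $b(R)=O(R)$, (3.2) gives $m_*|\nu-C|\le\operatorname{Av}e$. With (6.1), this yields $(m_*-|m|)\,|\nu-C|=O(\sqrt\varepsilon)$. For $m=0$, the energy density in (2.5) has average $\operatorname{Av}e-C^2-\varepsilon\nu$, and (6.1) and (6.2) give the stated asymptotics. ∎
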